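\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{hyp}{Hypothesis($\Theta$)}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\title{Sharp bounds on the spectral gap and on exponential moments\\
of hitting times for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Markov process with invariant probability $m$, not necessarily
symmetric, and let $\tau_K$ be its exit time from a set $K$. Put
\[
H=\sup_{0<m(K)<1}\ \frac{1-m(K)}{m(K)}\int_K\E_x\tau_K\,dm(x).
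\]
We prove that the spectral gap of $X$ (its singular value gap, if $X$ is not
symmetric) is at least $1/(4H)$, and that $4$ is the best constant. This gives the
sharp form of a problem of Aldous and Fill, without reversibility. We also find the
best bounds on exponential moments of exit times and on $L^q$ norms of Green
operators in terms of mean exit times. All these bounds follow from a comparison
of $X$ with a linear diffusion. For symmetric processes we give criteria of order
$n=1,2,\dots$ whose optimal factor is $4\binom{2n}{n}^{-1/n}$. This factor equals
$2$ for $n=1$ and tends to $1$. For linear diffusions the criteria are explicit in
the scale function and the speed measure.
\end{abstract}

\section*{Introduction}

Throughout, $E$ is a metrizable Lusin space. Subsets of $E$ and functions on $E$
are nearly Borel.

Let $(X_t\,;\,t\ge0)$ be a Borel right Markov process on $E$ (see \cite{Sh}), with
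semigroup $(P_t)$ and resolvent $(R_\alpha)$. Let $m$ be a $\sigma$-finite excessive
measure, that is, $mP_t\le m$. Symmetry, irreducibility and continuity of paths are
not assumed unless stated. A chain in discrete time is covered by running it at the
jumps of a Poisson process of rate one, which preserves mean hitting times. For
$K\subset E$ let $\tau_K=\inf\{t\ge0:X_t\notin K\}$ be the hitting time of the
complement of $K$, the cemetery included. Write $m_K=m(\,\cdot\cap K)/m(K)$ and
\[
G_Kf(x)=\E_x\int_0^{\tau_K}f(X_t)\,dt,\qquad T(K)=\int_K\E_x\tau_K\,dm(x).
\]
We ask how precisely the exponential moments of hitting times and the spectral gap
can be read from quantities attached to sets.

For a positively recurrent linear diffusion with scale function $S$ and speed
measure $m$, an answer was given by Loukianova, Loukianov and Song \cite{LLS}. Let
$\lambda_a^+$ be the supremum of the $\lambda$ for which the hitting time of $a$ has a
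finite exponential moment of order $\lambda$ from the points $x>a$. Their Theorem~1.1
states that
\begin{equation}\label{eq:LLS}
\frac1{4B_a^+}\le\lambda_a^+\le\frac1{B_a^+},\qquad
B_a^+=\sup_{x\ge a}m(]x,\infty[)\,(S(x)-S(a)).
\end{equation}
They deduce that a spectral gap is equivalent to the exponential integrability of
hitting times, which is a converse to a theorem of Carmona and Klein \cite{CK}.

In dimension one, the factor $4$ is that of the criteria of Kac and Krein \cite{KK},
Tomaselli \cite{To} and Muckenhoupt \cite{Mu}. On a half-line, a factor $2$ can be
extracted from the scale of conditions of Wedestig \cite{We}. Chen \cite{Ch1,Ch2}
constructs monotone sequences of upper and lower bounds, but we know of no estimate
of their ratio that tends to $1$ uniformly in $S$ and $m$. For symmetric Dirichlet
forms, the factor $4$ appears in the capacitary criterion of Maz'ya type (see
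\cite{FU}). The equivalence between the Poincar\'e inequality and exponential moments
was extended, under local conditions, by Cattiaux, Guillin and Zitt \cite{CGZ} and by
Kulik \cite{Ku}.

The closest work to ours is that of Hermon \cite{He}. Aldous and Fill
\cite[Open Problem 4.38]{AF} had asked whether the relaxation time of a finite
reversible chain is at most a universal multiple of
\[
H=\sup_{0<m(K)<1}(1-m(K))\,\E_{m_K}\tau_K .
\]
Hermon proved that it is. He also compared the Dirichlet eigenvalue of a set $D$ with
\[
H_D=\sup_{K\subset D,\ m(K)>0}\E_{m_K}\tau_K,
\]
and he treated non-reversible chains by means of a time-averaged relaxation time.
In these three results the universal constants are not specified.

Our first result (Theorem~\ref{th:comp}) reduces every Markov process to a linear
one. If $T(K)\le\Theta(m(K))$ for all $K$, then the Green operator of $X$ is dominated,
after rearrangement, by that of the diffusion with Lebesgue speed measure and scale
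measure $s^{-2}d\Theta(s)$. This is an analogue of the theorem of Talenti \cite{Ta}.
The isoperimetric inequality is replaced by a bound on mean exit times, and the
generator may be non-local and non-symmetric.

In Section~\ref{sec:exp} we deduce (Theorem~\ref{th:exp}) that, if $0<m(D)<\infty$,
\[
H_D\le\|G_D\|_{L^q\to L^q}\le\frac{q^2}{q-1}H_D,\qquad
\E_{m_D}e^{\lambda\tau_D}\le\frac2{1+\sqrt{1-4\lambda H_D}}
\]
for all $1<q<\infty$ and all $0<\lambda\le1/(4H_D)$, the endpoint included.

In Section~\ref{sec:gap}, $m$ is an invariant probability, $L$ is the generator on
$L^2(m)$, and
\begin{equation}\label{eq:gamma}
\gamma=\inf\{\|Lu\|_2:\ u\in\mathrm{Dom}(L),\ m(u)=0,\ \|u\|_2=1\}.
\end{equation}
For symmetric $X$ this is the spectral gap. In general it is the singular value gap
of Chatterjee \cite{Cha}, which governs the relaxation of time averages (see also
\cite{EL}). We prove (Theorem~\ref{th:gap}) that
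\[
\frac1{4H}\le\gamma\le\frac2H,
\]
where $2$ can be replaced by $1$ if $X$ is symmetric. The equivalence between a gap and
exponential moments of hitting times follows for every stationary Markov process
(Corollary~\ref{cor:equiv}).

In Section~\ref{sec:sym} we go below the factor $4$ for symmetric processes, by a
different method. We define quantities $B_n$ which determine the gap, or the
Dirichlet eigenvalue, up to the factor
\[
c_n=4\binom{2n}{n}^{-1/n},\qquad c_1=2,\quad c_2=1.63\ldots,\quad c_n\le(4n)^{1/(2n)}.
\]
In the setting of \cite{LLS}, this replaces \eqref{eq:LLS} by
\[
\frac1{c_nB^+_{a,n}}\le\lambda_a^+\le\frac1{B^+_{a,n}},
\]
where $B^+_{a,n}$ is explicit in $S$ and $m$ (Theorem~\ref{th:linear}). For $n=1$, each
of the two bounds is already at least as good as the corresponding one in
\eqref{eq:LLS}.

The last section shows that these constants are optimal, with one exception: we do
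not know the best constant in the bound $\gamma\le2/H$ for non-symmetric processes.

\section{Comparison with a linear diffusion}\label{sec:comp}

We treat two cases together.
\begin{itemize}
\item[(K)] \emph{Killed case.} $D$ is a set with $0<M=m(D)<\infty$, and $\eps=0$.
\item[(S)] \emph{Stationary case.} $X$ is conservative and $m$ is an invariant
probability, not a point mass. Here $D=E$, $M=1$ and $\eps=1$.
\end{itemize}
In case (S), let $\mathcal D_0$ be the space of functions $u=R_1g$ with $g$ bounded and
centred. Then $u$ and $Lu=u-g$ are bounded and centred. The space $\mathcal D_0$ is dense,
for the graph norm, among the centred elements of $\mathrm{Dom}(L)$.

For a function $h$ on $D$, define its non-increasing rearrangement and the primitive
of this rearrangement by
\[
h^*(s)=\inf\{c\in\R:\ m(D\cap\{h>c\})\le s\},\qquad I_h(s)=\int_0^sh^*(t)\,dt .
\]
For $K\subset D$ and $0<s<M$ we have the usual relations
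\begin{equation}\label{eq:rearr}
\int_Kh\,dm\le I_h(m(K)),\qquad m(D\cap\{h>h^*(s)\})\le s,\qquad
I_h(s)-sh^*(s)=\int_D(h-h^*(s))_+\,dm .
\end{equation}
The function $I_h$ is concave, so $I_h(s)/s$ is non-increasing. It is non-negative
if $h$ is non-negative or centred.

\begin{hyp}
The function $\Theta$ is finite, continuous and non-decreasing, on $[0,M]$ in case (K)
and on $[0,1[$ in case (S), and $\Theta(0)=0$. Moreover $T(K)\le\Theta(m(K))$ for every
$K\subset D$, with $m(K)<1$ in case (S).
\end{hyp}

\begin{theo}\label{th:comp}
Assume Hypothesis($\Theta$). In case (K), let $h\ge0$ and $u=G_Dh$. In case (S), let
$u\in\mathcal D_0$ and $h=-Lu$. Then, for $0<r\le M$,
\begin{equation}\label{eq:comp}
I_u(r)\le\int_0^M(r\wedge s-\eps rs)\,I_h(s)\,\frac{d\Theta(s)}{s^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:bil}
\int_Dgu\,dm\le\int_0^MI_g(s)\,I_h(s)\,\frac{d\Theta(s)}{s^2}
\end{equation}
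for every $g\ge0$ in case (K), and for every bounded centred $g$ in case (S).
\end{theo}

\begin{rem}
If $\Theta$ is strictly increasing, the right side of \eqref{eq:bil} is the Green form,
evaluated at $g^*$ and $h^*$, of the diffusion on $]0,M[$ with speed measure $ds$ and
scale measure $s^{-2}d\Theta(s)$. In case (K) this diffusion is killed at $M$. In that
case the choice $g=h=1$ gives back $T(D)\le\Theta(M)$. Hence the hypothesis is
equivalent to the validity of \eqref{eq:bil} for all subsets of $D$.
\end{rem}

The proof is split into a lemma, a proposition and an integration. We use the
discounted operators $G_K^\alpha f(x)=\E_x\int_0^{\tau_K}e^{-\alpha t}f(X_t)\,dt$.

\subsection{A maximal lemma}

The second assertion below is a form of Hopf's maximal ergodic lemma \cite{Ho}.

\begin{lem}\label{lem:hopf}
Let $\alpha>0$, $m(K)<\infty$, $f$ bounded, and $u=G_K^\alpha f$.
\begin{itemize}
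\item[(i)] For $c\ge0$ we have $(u-c)_+\le G^\alpha_{\{u>c\}}f$.
\item[(ii)] $\int_{\{u>0\}}f\,dm\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
The function $u$ vanishes outside $K$. On $K$ it equals
$R_\alpha f-\E_\bullet[e^{-\alpha\eta}R_\alpha f(X_\eta)]$, where
$\eta=\inf\{t>0:X_t\notin K\}$, and this is a difference of bounded $\alpha$-excessive
functions. Hence $u$ is nearly Borel and $t\mapsto u(X_t)$ is almost surely
right-continuous on $[0,\tau_K[$.

(i) Let $K'=\{u>c\}\subset K$ and $\sigma=\tau_{K'}\le\tau_K$. Outside $K'$ both sides
vanish. For $x\in K'$, the strong Markov property gives
\[
u(x)=G^\alpha_{K'}f(x)+\E_x[e^{-\alpha\sigma}u(X_\sigma);\ \sigma<\tau_K].
\]
By right-continuity, $u(X_\sigma)\le c$ on $\{\sigma<\tau_K\}$. Since $c\ge0$, the last
term is at most $c$.

(ii) Let $K'=\{u>0\}$ and $N_tf(x)=\E_x[e^{-\alpha t}f(X_t);\,t<\tau_K]$. Then
$u=\int_0^tN_sf\,ds+N_tu$. Integrating over $K'$ and using that $m$ is excessive, we get
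\[
\int_0^t\!\!\int_{K'}N_sf\,dm\,ds=\int u_+\,dm-\int_{K'}N_tu\,dm
\ge\int u_+\,dm-\int P_tu_+\,dm\ge0 .
\]
It remains to show that $\int_{K'}N_sf\,dm\to\int_{K'}f\,dm$ as $s\to0$. For $x\in K'$,
the zero-one law gives $\P_x(\tau_K>0)=1$. The convergence therefore holds for bounded
continuous $f$. These functions are dense in $L^1(K,m)$, and
$\int|N_s\varphi|\,dm\le\int_K|\varphi|\,dm$ for all $\varphi$, so it holds in general.
\end{proof}

\subsection{Integral of a potential}

Let $h$ be bounded, non-negative in case (K) and centred in case (S). Put
\[
W(p)=\int_0^p\frac{I_h(s)}{s}\,d\Theta(s).
\]
This is a non-decreasing function of $p$. The next proof is a discretized version of
Whittle's formula \cite{Wh}, which writes the value of an optimal stopping problem as
an integral, over a running cost, of expected stopping times.

\begin{prop}\label{prop:peel}
Assume Hypothesis($\Theta$). Let $K\subset D$, with $m(K)<1$ in case (S). Then, for all
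$\alpha\ge0$,
\[
\int G_K^\alpha h\,dm\le W(m(K)).
\]
\end{prop}

\begin{proof}
As $T(K)<\infty$, the case $\alpha=0$ follows from the case $\alpha>0$ by dominated
convergence. Let $\alpha>0$ and $\delta>0$. Define a decreasing sequence of sets by
\[
K_0=K,\qquad K_{j+1}=\{G^\alpha_{K_j}(h-(j+1)\delta)>0\}.
\]
These sets are empty for large $j$, because $h$ is bounded. Put $p_j=m(K_j)$ and
$a_j=\int G^\alpha_{K_j}(h-j\delta)\,dm$. By Lemma~\ref{lem:hopf}(i) with $c=0$,
\[
a_j=\delta\int G^\alpha_{K_j}1\,dm+\int G^\alpha_{K_j}(h-(j+1)\delta)\,dm
\le\delta\,\Theta(p_j)+a_{j+1}.
\]
Summing over $j$, we obtain
\[
a_0\le\delta\sum_{j\ge0}\Theta(p_j)=\int_0^{p_0}\delta\,\#\{j\ge0:\ p_j\ge s\}\,d\Theta(s).
\]
For $j\ge1$, Lemma~\ref{lem:hopf}(ii) and \eqref{eq:rearr} give
$j\delta p_j\le\int_{K_j}h\,dm\le I_h(p_j)$. So $p_j\ge s>0$ implies
\[
j\delta\le I_h(p_j)/p_j\le I_h(s)/s .
\]
The integrand is therefore at most $\delta+I_h(s)/s$, and
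$a_0\le\delta\,\Theta(p_0)+W(p_0)$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of the comparison}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
In case (K), by monotone convergence, we may take $h$ bounded and replace $u$ by
$G_D^\alpha h$ with $\alpha>0$. In case (S), put $\alpha=0$. Fix $0<s<M$, and let
$c=u^*(s)$ and $K=\{u>c\}$. Then $m(K)\le s$. We claim that
\begin{equation}\label{eq:level}
(u-c)_+\le G_K^\alpha h\qquad m\text{-a.e.}
\end{equation}
In case (K) this is Lemma~\ref{lem:hopf}(i). In case (S), the process $u(X_t)$ is
right-continuous, so $u(X_{\tau_K})\le c$ when $\tau_K<\infty$. The process
$u(X_t)+\int_0^th(X_r)\,dr$ is a martingale, and $\E_x\tau_K<\infty$ for $m$-almost every
$x$. For such $x\in K$, optional stopping gives $u(x)\le G_Kh(x)+c$. Outside $K$ both
sides of \eqref{eq:level} vanish. This proves the claim.

By \eqref{eq:rearr}, \eqref{eq:level} and Proposition~\ref{prop:peel}, for almost every $s$,
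\[
-\frac{d}{ds}\,\frac{I_u(s)}s=\frac{I_u(s)-su^*(s)}{s^2}\le\frac{W(s)}{s^2}.
\]
Integrate from $r$ to $M$ and apply Tonelli's theorem:
\[
\frac{I_u(r)}r\le\frac{I_u(M)}M+\int_0^M\Big(\frac1{r\vee s}-\frac1M\Big)\,dW(s).
\]
In case (K), $I_u(M)=\int u\,dm\le W(M)$ by Proposition~\ref{prop:peel}. In case (S),
$I_u(1)=0$. In both cases
\[
I_u(r)\le\int_0^M\Big(\frac r{r\vee s}-\eps r\Big)\frac{I_h(s)}s\,d\Theta(s),
\]
which is \eqref{eq:comp}.

Now let $g\ge0$ and $p_t=m(D\cap\{g>t\})$. Then
\[
\int_Dgu\,dm\le\int_0^\infty I_u(p_t)\,dt,\qquad
\int_0^\infty(p_t\wedge s-\eps p_ts)\,dt=I_g(s)-\eps s\,m(g).
\]
So \eqref{eq:comp} gives \eqref{eq:bil} with $I_g(s)-\eps s\,m(g)$ in place of $I_g(s)$.
This ends the proof in case (K). In case (S), apply it to $g$ plus a large constant.
The constant changes neither $\int gu\,dm$ nor $I_g(s)-s\,m(g)$.
\end{proof}

\section{Exponential integrability of exit times}\label{sec:exp}

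In this section we are in case (K). Let
\[
\lambda_D=\sup\{\lambda\ge0:\ \E_{m_D}e^{\lambda\tau_D}<\infty\}.
\]
For a linear diffusion and $D=]a,\infty[$, we have $\lambda_D=\lambda_a^+$ by
\cite[Proposition 1.2]{LLS}.

\begin{theo}\label{th:exp}
For $1<q<\infty$,
\begin{equation}\label{eq:Lq}
H_D\le\|G_D\|_{L^q\to L^q}\le\frac{q^2}{q-1}\,H_D .
\end{equation}
If $0<4\lambda H_D\le1$ and $\beta=\frac12(1-\sqrt{1-4\lambda H_D})$, then for every
$K\subset D$ with $m(K)>0$,
\begin{equation}\label{eq:exp}
\E_{m_K}e^{\lambda\tau_D}\le\frac{2}{1+\sqrt{1-4\lambda H_D}}
\left(\frac{m(D)}{m(K)}\right)^{\beta}.
\end{equation}
In particular $\lambda_D\ge1/(4H_D)$.
\end{theo}

\begin{proof}
We have $T(K)\le\int\1_KG_D\1_K\,dm\le\|G_D\|_{L^q\to L^q}\,m(K)$, which is the left side
of \eqref{eq:Lq}. For the rest we may assume $H_D<\infty$. Then Hypothesis($\Theta$)
holds with $\Theta(s)=H_Ds$. Let $q'=q/(q-1)$ and $g,h\ge0$. By \eqref{eq:bil},
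H\"older's inequality and the classical Hardy inequality,
\[
\int_DgG_Dh\,dm\le H_D\int_0^M\frac{I_g(s)}s\,\frac{I_h(s)}s\,ds
\le H_D\cdot q\|g\|_{q'}\cdot q'\|h\|_q .
\]
This proves \eqref{eq:Lq}.

On $D$, put $w_0=1$ and $w_{n+1}=1+\lambda G_Dw_n$. By the Kac formula
$\E_x\tau_D^j=j!\,G_D^j1(x)$, the sequence $w_n$ increases to
$\E_\bullet e^{\lambda\tau_D}$. Since $\lambda H_D=\beta(1-\beta)$, inequality
\eqref{eq:comp} gives
\[
I_{w_{n+1}}(r)\le r+\beta(1-\beta)\int_0^M(r\wedge s)\,I_{w_n}(s)\,\frac{ds}{s^2}.
\]
The function $I(r)=M^\beta r^{1-\beta}/(1-\beta)$ satisfies this relation with equality.
Indeed,
\[
\beta(1-\beta)\int_0^M(r\wedge s)\,I(s)\,\frac{ds}{s^2}
=\beta M^\beta\Big(\frac{r^{1-\beta}}{1-\beta}+\frac{r^{1-\beta}-rM^{-\beta}}{\beta}\Big)
=I(r)-r .
\]
As $I_{w_0}(r)=r\le I(r)$, induction gives $I_{w_n}\le I$ for all $n$. Hence
$\int_Kw_n\,dm\le I(m(K))$, and \eqref{eq:exp} follows as $n\to\infty$.
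\end{proof}

Suppose now that $X$ is $m$-symmetric and $D$ is open. The killed semigroup $(Q_t)$
is then symmetric on $L^2(D,m)$, and $\lambda_D$ is the bottom of the spectrum of minus
its generator. This is the Khasminskii identity \cite[Theorem 4.1]{LLS}. It follows
from the spectral theorem and the relations
\[
\int_D\E_xe^{\lambda\tau_D}\,dm=M+\lambda\int_0^\infty e^{\lambda t}(1,Q_t1)\,dt,\qquad
(f,Q_tf)\le\|f\|_\infty^2\,(1,Q_t1).
\]
Thus $\lambda_D=1/\|G_D\|_{L^2\to L^2}$, and \eqref{eq:Lq} yields
\begin{equation}\label{eq:symK}
\frac1{4H_D}\le\lambda_D\le\frac1{H_D}.
\end{equation}

\begin{rem}
Without symmetry, $\lambda_D$ cannot be bounded above in terms of $H_D$. For the uniform
motion on $\R$ and $D=]0,1[$, we have $\lambda_D=\infty$ and $H_D>0$.
\end{rem}

\section{Spectral gap}\label{sec:gap}

In this section we are in case (S), and $\gamma$ is given by \eqref{eq:gamma}.

\begin{theo}\label{th:gap}
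With the convention $1/\infty=0$,
\[
\frac1{4H}\le\gamma\le\frac2H .
\]
If $X$ is $m$-symmetric, then $\gamma\le1/H$.
\end{theo}

The last assertion is known for reversible chains (see Aldous and Brown \cite{AB}).
The main point is the lower bound.

\begin{proof}
\emph{Lower bound.} Suppose $H<\infty$. Hypothesis($\Theta$) holds with
$\Theta(s)=Hs/(1-s)$. Put $v(s)=s(1-s)$, so that $s^{-2}d\Theta(s)=H\,ds/v(s)^2$. Let $I$
be a Lipschitz function on $[0,1]$ vanishing at both ends. Since
$(v'/2v)'+(v'/2v)^2=-1/(4v^2)$, an integration by parts gives the classical inequality
\[
0\le\int_0^1\Big(I'-\frac{v'}{2v}I\Big)^2ds=\int_0^1I'^2\,ds-\frac14\int_0^1\frac{I^2}{v^2}\,ds .
\]
Hence $\int_0^1I_g^2v^{-2}ds\le4\|g\|_2^2$ for every bounded centred $g$. Let
$u\in\mathcal D_0$ and $h=-Lu$. By \eqref{eq:bil} with $g=u$ and the Cauchy--Schwarz
inequality,
\[
\|u\|_2^2\le H\int_0^1\frac{I_uI_h}{v^2}\,ds\le4H\,\|u\|_2\,\|Lu\|_2 .
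\]
By density of $\mathcal D_0$, we get $\gamma\ge1/(4H)$.

\emph{Upper bounds.} Suppose $\gamma>0$. For $\alpha>0$ put $Q=\alpha R_\alpha$. Assume
that, for some $\kappa>0$,
\begin{equation}\label{eq:kappa}
(\phi,\phi-Q\phi)\ge\kappa\,\mathrm{Var}_m(\phi)\qquad\text{for all }\phi\in L^2(m).
\end{equation}
Fix $K$ with $0<p=m(K)<1$. For $0<\rho<1$ let $\phi=\sum_{j\ge0}\rho^j(\1_KQ)^j\1_K$. Then
$\phi\ge0$ and $\phi=\1_K(1+\rho Q\phi)$. Since $\phi$ vanishes outside $K$,
\[
m(\phi)=(\phi,\phi-\rho Q\phi)\ge\kappa\,\mathrm{Var}_m(\phi)\ge\kappa\,\frac{1-p}p\,m(\phi)^2 .
\]
Observe $X$ at time $0$ and at the jumps of an independent Poisson process of rate
$\alpha$. Let $N$ be the index of the first observation outside $K$. Then $m(\phi)$
increases to $\E_mN$ as $\rho\uparrow1$. The time $\tau_K$ is at most the time of the
$N$-th jump, whose mean is $\E_mN/\alpha$ by Wald's identity. Therefore
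\[
T(K)\le\frac{p}{\alpha\kappa(1-p)},\qquad\text{that is,}\qquad H\le\frac1{\alpha\kappa}.
\]
In the symmetric case, \eqref{eq:kappa} holds with $\kappa=\gamma/(\alpha+\gamma)$ by the
spectral theorem, and we let $\alpha\to\infty$. In general, it suffices to check
\eqref{eq:kappa} for centred $\phi$. Put $u=R_\alpha\phi$, so that $\phi=\alpha u-Lu$ and
$\phi-Q\phi=-Lu$. Then
\[
2(\phi,\phi-Q\phi)-\|\phi\|_2^2=\|Lu\|_2^2-\alpha^2\|u\|_2^2 .
\]
So \eqref{eq:kappa} holds with $\alpha=\gamma$ and $\kappa=1/2$.
\end{proof}

\begin{cor}\label{cor:equiv}
We have $\gamma>0$ if and only if there is $c>0$ such that
\[
\E_{m_K}\exp\big(c\,(1-m(K))\,\tau_K\big)\le2\qquad\text{whenever }0<m(K)<1 .
\]
One can take $c=1/(4H)$. This is at least $\gamma/8$, and at least $\gamma/4$ if $X$ is
symmetric.
\end{cor}

\begin{proof}
If $\gamma>0$, then $H<\infty$ and $H_K\le H/(1-m(K))$. Apply \eqref{eq:exp} with $D=K$.
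Conversely, Jensen's inequality gives $H\le(\log2)/c$, whence $\gamma>0$.
\end{proof}

\section{Criteria of higher order}\label{sec:sym}

In this section $X$ is $m$-symmetric, and $D$ is open in case (K). We use the following
common notation.
\begin{itemize}
\item In case (K), $(Q_t)$ is the killed semigroup on $L^2(D,m)$ and $\Lambda=\lambda_D$.
We write $H$ for $H_D$.
\item In case (S), $Q_t=P_t$ and $\Lambda=\gamma$.
\end{itemize}
Let $(\mathcal E,\mathcal F)$ be the Dirichlet form of $(Q_t)$ (see \cite{FOT}), and put
$f^\circ=f-\eps\,m(f)$. In both cases
\begin{equation}\label{eq:rayleigh}
\Lambda=\inf\big\{\mathcal E(f,f)/\|f^\circ\|_2^2:\ f\in\mathcal F\text{ bounded},\ f\ge0,\ f^\circ\ne0\big\}.
\end{equation}
The restriction to bounded non-negative $f$ is justified by truncation, followed by
taking the modulus in case (K) and by adding a constant in case (S).

For $K\subset D$ put $e_K=\1_K-\eps\,m(K)$. For an integer $n\ge1$ put
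\[
B_n=\sup_{K:\,e_K\neq0}\left(\frac1{\|e_K\|_2^2}\int_0^\infty\frac{t^{n-1}}{(n-1)!}\,
(e_K,Q_te_K)\,dt\right)^{1/n}.
\]
The integral equals $(e_K,G^ne_K)$, where $G=G_D$ in case (K). In case (S) with
$\gamma>0$, the same holds with $G=(-L)^{-1}$ acting on centred functions.

\begin{theo}\label{th:hier}
For every $n\ge1$,
\[
B_n\le\frac1\Lambda\le c_nB_n\le4H,\qquad c_n=4\binom{2n}{n}^{-1/n}.
\]
\end{theo}

The first inequality follows from $(e_K,Q_te_K)\le e^{-\Lambda t}\|e_K\|_2^2$. The two
others are proved in the next two subsections. Both use the integral
\begin{equation}\label{eq:wallis}
\frac1\pi\int_\R\frac{d\xi}{(1+\xi^2)^{n+1}}=4^{-n}\binom{2n}{n}.
\end{equation}

\subsection{Level sets}

\begin{prop}\label{prop:level}
Let $f$ be as in \eqref{eq:rayleigh}. Put $\ell=\mathcal E(f,f)/\|f^\circ\|_2^2$ and
$e_s=e_{\{f>s\}}$. There is a probability $\omega$ on $\{s\ge0:e_s\ne0\}$ such that, for all
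$t\ge0$,
\[
\int\frac{(e_s,Q_te_s)}{\|e_s\|_2^2}\,\omega(ds)\ge
\frac1\pi\int_\R\frac{e^{-\ell t(1+\xi^2)}}{1+\xi^2}\,d\xi .
\]
\end{prop}

\begin{proof}
Let $b=\|f\|_\infty$. For $0\le s<b$ define
\[
p(s)=m(f>s),\qquad k(s)=\int_s^bp(r)\,dr,\qquad\theta(s)=-\log k(s).
\]
The function $\theta$ is increasing and locally bi-Lipschitz, with $\theta'=p/k\ge1/b$.
For $\xi\in\R$ consider the complex function
\[
f_\xi=\int_0^fe^{i\xi\theta(s)}\,ds,\qquad\text{for which}\qquad
f_\xi^\circ=\int_0^be^{i\xi\theta(s)}e_s\,ds .
\]
We have $|f_\xi(x)-f_\xi(y)|\le|f(x)-f(y)|$ and $|f_\xi|\le f$. The Hermitian extension of
$\mathcal E$ is given by
\[
\mathcal E(g,g)=\lim_{t\to0}\frac1t\Big(\frac12\iint|g(x)-g(y)|^2Q_t(x,dy)\,dm(x)
+\int_D|g|^2(1-Q_t1)\,dm\Big).
\]
Hence $\mathcal E(f_\xi^\circ,f_\xi^\circ)=\mathcal E(f_\xi,f_\xi)\le\mathcal E(f,f)$.

The phase $\theta$ is chosen so that the norm of $f_\xi^\circ$ can be computed exactly.
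For $s\le r$ we have $(e_s,e_r)=(1-\eps p(s))\,p(r)$. Since $p=-k'$,
\[
\int_s^bp(r)\Big(\frac{k(r)}{k(s)}\Big)^{i\xi}dr=\frac{k(s)}{1+i\xi}.
\]
It follows that
\[
\|f_\xi^\circ\|_2^2=2\,\mathrm{Re}\,\frac1{1+i\xi}\int_0^b(1-\eps p)\,k\,ds
=\frac{\|f^\circ\|_2^2}{1+\xi^2},
\]
where the last integral is identified by taking $\xi=0$. In particular
\[
\omega(ds)=2\|f^\circ\|_2^{-2}\,(1-\eps p(s))\,k(s)\,ds
\]
is a probability on $[0,b[$. It is carried by the set where
$\|e_s\|_2^2=p(s)(1-\eps p(s))$ is positive. Jensen's inequality for the spectral measure
of $f_\xi^\circ$ gives
\begin{equation}\label{eq:jensen}
(f_\xi^\circ,Q_tf_\xi^\circ)\ge
\|f_\xi^\circ\|_2^2\exp\Big(-t\,\frac{\mathcal E(f,f)}{\|f_\xi^\circ\|_2^2}\Big)
=\|f^\circ\|_2^2\,\frac{e^{-\ell t(1+\xi^2)}}{1+\xi^2}.
\end{equation}

Finally, $\xi\mapsto Q_{t/2}f_\xi^\circ$ is the Fourier transform, in the variable
$\theta$, of the function $Q_{t/2}e_s/\theta'(s)$. This function takes values in $L^2(m)$,
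and it is integrable and square integrable in $\theta$. By Plancherel's theorem,
\[
\frac1{2\pi}\int_\R(f_\xi^\circ,Q_tf_\xi^\circ)\,d\xi
=\int_0^b(e_s,Q_te_s)\,\frac{k(s)}{p(s)}\,ds
=\frac{\|f^\circ\|_2^2}2\int\frac{(e_s,Q_te_s)}{\|e_s\|_2^2}\,\omega(ds).
\]
Together with \eqref{eq:jensen}, this proves the proposition.
\end{proof}

Multiply the inequality of the proposition by $t^{n-1}/(n-1)!$ and integrate in $t$.
By \eqref{eq:wallis}, we get $B_n^n\ge\binom{2n}{n}(4\ell)^{-n}$. Letting $\ell$ tend to
$\Lambda$ gives $1/\Lambda\le c_nB_n$. This argument uses only the level sets of a
minimizing sequence for \eqref{eq:rayleigh}.

\begin{rem}
The right side in Proposition~\ref{prop:level} equals $\mathrm{erfc}\sqrt{\ell t}$. So in
case (S), for every $t$,
\[
\sup_K\mathrm{Corr}\big(\1_K(X_0),\1_K(X_t)\big)\ge\mathrm{erfc}\sqrt{\gamma t}.
\]
Comparisons between correlations of events and of general functions are known for a
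single operator, with a logarithmic loss; see Bilu and Linial \cite{BL} and Peyre
\cite{Pe}.
\end{rem}

\subsection{Comparison with mean exit times}

\begin{prop}\label{prop:BH}
$B_n^n\le\binom{2n}{n}H^n$, that is, $c_nB_n\le4H$.
\end{prop}

\begin{proof}
Suppose $H<\infty$. Then $\Lambda>0$, and Hypothesis($\Theta$) holds with
$\Theta(s)=Hs/(1-\eps s)$. Put
\[
v(s)=s(1-\eps s),\qquad x(s)=\log\frac s{1-\eps s},\qquad\varphi(x)=e^{-|x|/2}.
\]
We have $dx=ds/v$, $\ s^{-2}d\Theta=H\,ds/v^2$ and
\[
r\wedge s-\eps rs=\sqrt{v(r)v(s)}\ \varphi(x(r)-x(s)).
\]
Let $J_h$ be $I_h/\sqrt v$, seen as a function of $x$ and extended by zero to $\R$. Then
\eqref{eq:comp} reads
\begin{equation}\label{eq:conv}
J_{Gh}\le H\,\varphi*J_h .
\end{equation}
In case (K), this holds for all $h\ge0$. In case (S), it extends from $L\mathcal D_0$ to
all centred $h\in L^2(m)$. Indeed, $G$ is bounded, and the formula
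$I_h(s)=\sup\{m(gh):0\le g\le1,\ m(g)=s\}$ shows that
$\|J_h-J_{h'}\|_\infty\le\|h-h'\|_2$ for centred $h$ and $h'$.

Let $m(K)=p$. Then $\|e_K\|_2^2=v(p)$ and $I_{e_K}(r)=r\wedge p-\eps rp$, so that
$J_{e_K}\le\sqrt{v(p)}\,\varphi(\cdot-x(p))$. Iterating \eqref{eq:conv}, we obtain
\[
(e_K,G^ne_K)=\int_KG^ne_K\,dm\le I_{G^ne_K}(p)\le H^n\,v(p)\,\varphi^{*(n+1)}(0).
\]
The Fourier transform of $\varphi$ is $(\frac14+\xi^2)^{-1}$. By \eqref{eq:wallis},
$\varphi^{*(n+1)}(0)=\binom{2n}{n}$.
\end{proof}

This completes the proof of Theorem~\ref{th:hier}.

\subsection{Linear diffusions}

Let $X$ be a regular, conservative, positively recurrent diffusion on $\R$, as in
\cite{LLS}. Normalize its scale function $S$ so that the speed measure $m$ is a
probability, and put $\mu(x)=m(]x,\infty[)$. By \cite[Theorem 3.1]{LLS}, the Dirichlet
form of $X$ is $\mathcal E(f,f)=\int(df/dS)^2dS$. Its domain consists of the
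$f\in L^2(m)$ with $df\ll dS$ and $df/dS\in L^2(dS)$. For $D=]a,\infty[$, one adds the
condition $f=0$ on $]-\infty,a]$, and the Green operator is
\[
G_af(y)=\int_a^\infty(S(y\wedge z)-S(a))\,f(z)\,dm(z).
\]
Define
\begin{align*}
B^+_{a,n}&=\sup_{x\ge a}\Big(\frac1{\mu(x)}\int_{]x,\infty[}G_a^n\1_{]x,\infty[}\,dm\Big)^{1/n},\\
B&=\sup_{x\in\R}\Big(\frac{\mu(x)}{1-\mu(x)}\int_{-\infty}^x(1-\mu)^2\,dS
+\frac{1-\mu(x)}{\mu(x)}\int_x^\infty\mu^2\,dS\Big).
\end{align*}

\begin{theo}\label{th:linear}
For all $a\in\R$ and $n\ge1$,
\[
\frac1{c_nB^+_{a,n}}\le\lambda_a^+\le\frac1{B^+_{a,n}}\qquad\text{and}\qquad
\frac1{2B}\le\gamma\le\frac1B .
\]
Moreover,
\[
B^+_{a,1}=\sup_{x\ge a}\Big(\mu(x)(S(x)-S(a))+\frac1{\mu(x)}\int_x^\infty\mu^2\,dS\Big)
\qquad\text{and}\qquad B_a^+\le B^+_{a,1}\le2B_a^+ .
\]
\end{theo}

The statement for the half-line $]-\infty,a[$ follows by reflection.

\begin{proof}
For $f\in\mathcal F$ put $\tilde f(x)=\int_a^x|df/dS|\,dS$. This function has the same
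energy as $f$, and $|\tilde f(x)-\tilde f(y)|\ge|f(x)-f(y)|$. In case (K) we also have
$\tilde f\ge|f|$. Truncating $\tilde f$, and adding a constant in case (S), we see that
\eqref{eq:rayleigh} may be restricted to continuous non-decreasing functions. The level
sets of such functions are half-lines $]x,\infty[$. Hence $B_n\le1/\Lambda\le c_nB_n$
remains true when the supremum defining $B_n$ is taken over these half-lines only. In
case (K), this is the assertion on $\lambda_a^+$.

In case (S), let $e=e_{]x,\infty[}$ and $\Gamma(y)=(1-\mu(x\wedge y))\,\mu(x\vee y)$. By
Fubini's theorem, $(e,u)=\int\Gamma\,(du/dS)\,dS$ for $u\in\mathcal F$. Therefore
\[
\int_0^\infty(e,P_te)\,dt=\sup_{u\in\mathcal F}\big(2(e,u)-\mathcal E(u,u)\big)=\int\Gamma^2\,dS .
\]
Dividing by $\|e\|_2^2=\mu(x)(1-\mu(x))$ gives the expression in $B$, and the bounds on
$\gamma$ follow.

Finally, $\int_{]x,\infty[}G_a\1_{]x,\infty[}\,dm=\int_a^\infty\mu(x\vee y)^2\,dS(y)$. This
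gives the formula for $B^+_{a,1}$, and thus $B_a^+\le B^+_{a,1}$. The same integral is at
most $\int_0^\infty(\mu(x)\wedge(B_a^+/\sigma))^2\,d\sigma=2B_a^+\mu(x)$, whence
$B^+_{a,1}\le2B_a^+$.
\end{proof}

\section{Optimality of the constants}\label{sec:opt}

The chain on two points, with $D$ reduced to one point in case (K), satisfies
$H=B_n=1/\Lambda$ and $\|G_D\|_{L^q\to L^q}=H_D$. So the constant $1$ in the elementary
bounds cannot be improved. The other constants, apart from the $2$ of
Theorem~\ref{th:gap}, are all attained by one linear diffusion.

\begin{prop}\label{prop:laplace}
Let $X$ be the diffusion with generator $f''-\mathrm{sgn}(x)f'$, that is,
$dm=\frac12e^{-|x|}dx$ and $dS=2e^{|x|}dx$. Let $D=]0,\infty[$. Then
\[
H=H_D=1,\qquad\gamma=\lambda_D=\tfrac14,\qquad B_n=B^+_{0,n}=\binom{2n}{n}^{1/n},\qquad B=2,
\]
where $B_n$ is taken in either case. Equality holds on the right side of \eqref{eq:Lq},
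and in \eqref{eq:exp} for $K=D$.
\end{prop}

\begin{proof}
The exit time from a set equals almost surely the exit time from its interior. The
function $T$ is additive over the components of an open set, and $s$ and $s/(1-s)$ are
superadditive. So, to show $H_D\le1$ and $H\le1$, it suffices to consider open intervals.

Let $K$ be such an interval, and let $]r_0,r_1[$ be its image under $\mu$, with
$p=r_1-r_0<1$. The function $u=\E_\bullet\tau_K$ satisfies $du/dS=\mu-c$ on $K$, for a
constant $c$, and $T(K)=\int_K(du/dS)^2dS$. The boundary conditions say that $c$ minimizes
$\int_K(\mu-c)^2dS$. In the variable $r=\mu(x)$ we have $dS=dr/(r\wedge(1-r))^2$, so
\[
T(K)=\min_c\int_{r_0}^{r_1}\frac{(r-c)^2}{(r\wedge(1-r))^2}\,dr .
\]
If $K\subset D$, then $r_1\le1/2$, and the choice $c=r_0$ gives $T(K)\le p$. In general,
choose $c=r_0/(1-p)\in[r_0,r_1]$, so that $1-c=(1-r_1)/(1-p)$. Using
$r\wedge(1-r)\ge r(1-r)$, we get
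\[
T(K)\le\int_{r_0}^c\frac{c^2}{r^2}\,dr+\int_c^{r_1}\frac{(1-c)^2}{(1-r)^2}\,dr
=\frac{cp}{1-p}+\frac{(1-c)p}{1-p}=\frac p{1-p}.
\]
Thus $H_D\le1$ and $H\le1$.

For $0<\beta<1/2$, the function $e^{\beta x}-1$ on $D$ and its odd extension to $\R$ both
have Rayleigh quotient $(1-\beta)/2$. Hence $\Lambda\le1/4$ in both cases. The
inequalities $1/\Lambda\le c_nB_n\le4H$ are therefore equalities. They remain equalities
when $B_n$ is restricted to half-lines.

For $0<\beta<1$ we have $G_D(e^{\beta x})=(e^{\beta x}-1)/(\beta(1-\beta))$. Letting
$\beta\uparrow1/q$ gives $\|G_D\|_{L^q\to L^q}\ge q^2/(q-1)$. Lastly, if
$\lambda=\beta(1-\beta)$ with $0<\beta\le1/2$, the classical formula for Brownian motion
with drift reads $\E_xe^{\lambda\tau_D}=e^{\beta x}$. Hence
$\E_{m_D}e^{\lambda\tau_D}=1/(1-\beta)$.
\end{proof}

The constant $4$ is also optimal in the original setting of Aldous and Fill.

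\begin{prop}
The infimum of $\gamma H$ over finite irreducible reversible chains is $1/4$.
\end{prop}

\begin{proof}
By Theorem~\ref{th:gap}, the infimum is at least $1/4$. Consider the walk on
$\{0,\dots,N\}$ which goes up with probability $b$ and down with probability $d=1-b$, and
which stays in place when a step would leave the state space. Let $\rho=b/d<1$. Then $m(j)$ is
proportional to $\rho^j$, and the classical formula for the eigenvalues gives
\[
\gamma=1-2\sqrt{bd}\,\cos\frac\pi{N+1}\ \longrightarrow\ d(1-\sqrt\rho)^2\qquad(N\to\infty).
\]
We show that $H\le C=1/(d(1-\rho)^2)$. As before, it suffices to consider intervals
$K=\{i,\dots,l\}$.

If $i\ge1$, the drift on $K$ is at most $b-d$, so $\E_j\tau_K\le(j-i+1)/(d-b)$. The mean
of $j-i+1$ under $m_K$ is at most $1/(1-\rho)$. Thus $T(K)\le C\,m(K)$.

If $i=0$ and $l<N$, put $F_j=m(\{0,\dots,j\})$ and $F_{-1}=0$. Then
$T(K)=\sum_{j\le l}F_j^2/(d\,m(j+1))$. Since $1-F_{j-1}\le m(j)/(1-\rho)$,
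\[
\frac{F_j}{1-F_j}-\frac{F_{j-1}}{1-F_{j-1}}=\frac{m(j)}{(1-F_j)(1-F_{j-1})}
\ge\frac{(1-\rho)^2}{m(j+1)}.
\]
Summing over $j\le l$ gives $T(K)\le C\,F_l/(1-F_l)$.

Hence $\limsup_N\gamma H\le(1+\sqrt\rho)^{-2}$, which tends to $1/4$ as $\rho\uparrow1$.
\end{proof}

We end by collecting the results in one statement.

\begin{theo}
For every Borel right process, in cases (K) and (S) respectively,
\[
\lambda_D\ge\frac1{4H_D}\qquad\text{and}\qquad\frac1{4H}\le\gamma\le\frac2H .
\]
If the process is symmetric and $D$ is open, then with the notation of
Section~\ref{sec:sym}, for every $n\ge1$,
\[
\frac1{4H}\le\frac1{c_nB_n}\le\Lambda\le\min\Big(\frac1{B_n},\frac1H\Big),\qquad
c_n=4\binom{2n}{n}^{-1/n}.
\]
The constants $4$ and $c_n$ are optimal, even among linear diffusions.
\end{theo}

\end{document}
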